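\documentclass[letterpaper,leqno,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Pr}{\operatorname{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
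\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Tails and Convergence Rates for the\\ Shortest Path through Random Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand\thefootnote{}%
\footnotetext{\textit{AMS subject classifications:} Primary 60F10, 60K35; secondary 60D05, 53B21.}%
\footnotetext{\textit{Keywords and phrases:} shortest path, Fermat distance, first-passage percolation, large deviations, rate of convergence.}}

\begin{abstract}
Take $n$ independent points with a continuous positive density on a compact Riemannian manifold of dimension $d\ge2$, and weight each edge by the $p$-th power of its length, $p>1$. Hwang, Damelin and Hero showed that normalized shortest path lengths converge to a density-weighted distance, uniformly over pairs at distance at least $b$, with failure probability at most $\exp(-\theta_0n^{1/(d+2p)})$. We prove that for small tolerances this probability equals $\exp(-(\theta+o(1))n^{1/\max(d,p)})$, and we identify $\theta$. The separation $b$ may depend on $n$: uniform convergence holds if and only if $nb^d/(\log n)^{\max(d,p)}\to\infty$. For $C^2$ densities we show that every error exponent of the homogeneous Euclidean model also holds on the manifold. This gives the uniform rate $n^{-1/(2d)+o(1)}$.
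\end{abstract}

\section{Introduction}

When the edges between sample points are weighted by a power $p>1$ of their length, the cheapest path between two points makes short hops and prefers regions of high density. Its cost, often called the sample Fermat distance, is used in clustering, manifold learning and topological data analysis. This paper studies how far that cost can be from its large-sample limit.

For a homogeneous Poisson process in $\R^d$ the model is the Euclidean first-passage percolation of \citet{HN97,HN01}, who proved a shape theorem and concentration bounds. \citet{HDH} treated non-uniform densities on Riemannian manifolds. They identified the limit as a conformally deformed distance and bounded the probability of a deviation from it. The convergence has since been extended and refined by \citet{GJS}, \citet{FBMG}, \citet{GLMM} and \citet{GJW}.

We determine the exact logarithmic asymptotics of the deviation probability, for all $d\ge2$ and $p>1$, under the hypotheses of \citet{HDH}. We also find the smallest distance down to which convergence is uniform. Finally, we let the tolerance shrink with $n$, and show that curvature and a $C^2$ density cause no loss in the exponent of the convergence rate.

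\section{Main results}

Throughout, $(M,g_1)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge2$ and with distance $\dist_1$. We fix $p>1$ and a continuous probability density $f>0$ on $M$. The set $\cX_n$ consists of $n$ independent points with density $f$.

A \emph{path} from $x$ to $y$ through a set $\cA$ is a finite sequence of nodes $x=u_0,\dots,u_k=y$ whose interior nodes lie in $\cA$. Its \emph{cost} is $\sum_i\dist_1(u_{i-1},u_i)^p$, and $L(x,y;\cA)$ is the infimum of these costs. Put
\[
 w=f^{(1-p)/d},\qquad \dist_p(x,y)=\min_\gamma\int_\gamma w .
\]
The minimum is over rectifiable curves from $x$ to $y$, and line integrals are taken with respect to arc length. Thus $\dist_p$ is the distance of the metric tensor $g_p=w^2g_1$.

Let $\cH$ be a Poisson process of intensity one in $\R^d$, and let $\cL(t)=L(0,te_1;\cH)$. Then $\cL(t)/t$ converges in probability to a constant $\mu\in(0,\infty)$ \citep{HN97}, which \citet{HDH} call $C(d,p)$. Define
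\[
 Q_n(x,y)=\frac{L(x,y;\cX_n)}{n^{(1-p)/d}\dist_p(x,y)},\qquad
 \Delta_n(b)=\sup_{\dist_1(x,y)\ge b}|Q_n(x,y)-\mu| .
\]
Theorem~1 of \citet{HDH} says that for fixed $b,\eps>0$ there is $\theta_0>0$ such that, for large $n$,
\begin{equation}\label{eq:hdh}
 \Pr(\Delta_n(b)>\eps)\le\exp\bigl(-\theta_0n^{1/(d+2p)}\bigr).
\end{equation}

\subsection{Main result}

The two tails have different rate functions. Let $V_d$ be the volume of the Euclidean unit ball. For the upper tail, define
\begin{equation}\label{eq:Iplus}
\begin{gathered}
 I_+(x,y;\eps)=V_d\,\Phi(x,y)\,\bigl(\eps\dist_p(x,y)\bigr)^{d/p},\\
 \Phi(x,y)=\min_{0\le s\le1}\bigl\{f(x)s^{d/p}+f(y)(1-s)^{d/p}\bigr\}.
\end{gathered}
\end{equation}
If $p\ge d$ then $\Phi=\min\{f(x),f(y)\}$. If $p<d$ then $\Phi=(f(x)^{-m}+f(y)^{-m})^{-1/m}$ with $m=p/(d-p)$. For the lower tail, let
\begin{equation}\label{eq:J}
 J(a)=\lim_{t\to\infty}-\frac1t\log\Pr(\cL(t)<at),\qquad a>0 .
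\end{equation}
Lemma~\ref{lem:J} shows that this limit exists and is positive exactly when $a<\mu$. For $0<\eps<\mu$ define
\begin{equation}\label{eq:Iminus}
 I_-(x,y;\eps)=\inf\Bigl\{\int_\gamma f^{1/d}J(a)\ :\ \int_\gamma wa\le(\mu-\eps)\dist_p(x,y)\Bigr\}.
\end{equation}
Here $\gamma$ is a rectifiable curve from $x$ to $y$, and $a$ is a positive Borel function of arc length. For $\eps\ge\mu$ set $I_-=\infty$. We write $A\sim B$ when $A/B\to1$.

\begin{theorem}\label{thm:main}
Let $0<b_n\le\diam M$, and consider the condition
\begin{equation}\label{eq:threshold}
 \frac{nb_n^d}{(\log n)^{\max(d,p)}}\longrightarrow\infty .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:threshold} holds, then $\Delta_n(b_n)\to0$ almost surely, and for every $\eps>0$,
\[
 -\log\Pr(\Delta_n(b_n)>\eps)\sim\inf_{\dist_1(x,y)\ge b_n}\min\bigl\{n^{1/p}I_+(x,y;\eps),\ n^{1/d}I_-(x,y;\eps)\bigr\}.
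\]
\item If \eqref{eq:threshold} fails, then $\Delta_n(b_n)$ does not converge to zero in probability.
\end{enumerate}
\end{theorem}

For constant $b_n$ we obtain the sharp form of \eqref{eq:hdh}.

\begin{corollary}\label{cor:fixed}
Fix $0<b\le\diam M$ and $0<\eps<\mu$. Let $\theta_\pm$ be the infimum of $I_\pm(x,y;\eps)$ over $\dist_1(x,y)\ge b$. Then $0<\theta_\pm<\infty$, and
\[
 \lim_{n\to\infty}\frac{-\log\Pr(\Delta_n(b)>\eps)}{n^{1/\max(d,p)}}=
 \begin{cases}\theta_-&\text{if }p<d,\\ \min\{\theta_-,\theta_+\}&\text{if }p=d,\\ \theta_+&\text{if }p>d.\end{cases}
\]
\end{corollary}

Theorem~\ref{thm:main} comes from a result on each tail for a single pair of points.

\begin{theorem}\label{thm:pair}
Fix $\eps>0$. As $n\dist_1(x,y)^d\to\infty$, uniformly in $x$ and $y$,
\begin{align*}
 -\log\Pr(Q_n(x,y)>\mu+\eps)&\sim n^{1/p}I_+(x,y;\eps),\\
 -\log\Pr(Q_n(x,y)<\mu-\eps)&\sim n^{1/d}I_-(x,y;\eps)\qquad\text{if }\eps<\mu .
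\end{align*}
\end{theorem}

We turn to the rate of convergence. An event holds \emph{with overwhelming probability} in a parameter $R$ if its complement has probability $O(R^{-k})$ for every $k$. Call $\chi\in(0,1)$ \emph{admissible} if $|\cL(t)-\mu t|\le t^\chi$ with overwhelming probability in $t$. Every $\chi\in(1/2,1)$ is admissible by \citet[Theorem~2.2]{HN01}; see the appendix. We say that $f$ is \emph{$\beta$-H\"older} in the usual sense if $0<\beta\le1$, and if $\nabla f$ is $(\beta-1)$-H\"older when $1<\beta\le2$.

\begin{theorem}\label{thm:rate}
Let $f$ be $\beta$-H\"older with $0<\beta\le2$, let $\chi$ be admissible, and put
\[
 \nu=\frac{2\beta(1-\chi)}{2\beta+(2-\beta)(1-\chi)} .
\]
There is $C<\infty$ such that for every $\delta>0$, with overwhelming probability in $n$, all $x,y\in M$ satisfy
\begin{multline*}
 \bigl|n^{(p-1)/d}L(x,y;\cX_n)-\mu\dist_p(x,y)\bigr|\\
 \le Cn^{-\nu/d}\dist_1(x,y)+Cn^{-(1-\chi)/d}\dist_1(x,y)^\chi+n^{\delta-1/d}.
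\end{multline*}
\end{theorem}

For $f\in C^2$ we have $\nu=1-\chi$, which is the exponent of the homogeneous model. Letting $\chi$ decrease to $1/2$ gives, almost surely,
\begin{equation}\label{eq:rate}
 \sup_{x,y\in M}\bigl|n^{(p-1)/d}L(x,y;\cX_n)-\mu\dist_p(x,y)\bigr|\le n^{-\frac{2\beta}{(3\beta+2)d}+o(1)} .
\end{equation}
This is $n^{-1/(2d)+o(1)}$ for $C^2$ densities and $n^{-2/(5d)+o(1)}$ for Lipschitz densities.

\subsection{Discussion}

\citet{FBMG} remove the separation $b$ when the error is additive, with a smaller exponent than in \eqref{eq:hdh}. Corollary~\ref{cor:fixed} gives the exponent $1/\max(d,p)$ for additive errors as well. Indeed, $L(x,y;\cA)\le2^{p-1}(L(x,z;\cA)+L(z,y;\cA))$ for every $z$, so pairs closer than a small $b$ are controlled by pairs at distances in $[b,3b]$. \citet{GJW} treat a more general path-dependent cost. They allow $b_n$ to decrease as a power of $n$, and bound the failure probability by $\exp(-c_0n^{c_1})$ for some $c_0,c_1>0$.

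The closest earlier results on rates are those of \citet{LMM} and \citet{GLMM}. The first paper obtains the order $n^{-1/(2d)}\log n$ for a uniform density on a convex domain. The second allows curvature and a Lipschitz density. Its estimate is local, and the relative error it gives is at best about $n^{-1/(3d)}$. We know of no earlier proof of the homogeneous exponent for a non-uniform density.

The two tails arise in different ways. An unusually short path needs a favorable configuration along a whole curve. The block argument that we use for this tail goes back to \citet{Kesten}, and \citet{Verges} proves a related large deviation principle on the lattice. An unusually long path is caused by empty balls around its endpoints. Localization at the endpoints was found by \citet{CN} for lattice weights with Weibull tails, where the rate can be a discrete capacity. In our model balls are exactly optimal, which makes $I_+$ explicit. \citet{HW} prove a related condensation effect for the total power-weighted length of spatial networks.

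Theorem~\ref{thm:rate} does not follow by freezing the density on short pieces, because each piece contributes its own fluctuation. We instead straighten a piece of geodesic by a measure-preserving chart, and bound the effect of the distortion on a path by the excess cost of that path. Excess cost is known to control transversal displacement \citep{NP,HN01}. We show that it also controls the response of the path to linear deformations, and combine the two bounds by the telescoping argument behind the integral of \citet{Young}.

We do not determine the smallest admissible $\chi$, whose conjectured infimum for $d=2$ is $1/3$. Power improvements on $1/2$ have been obtained by \citet{BSS} and \citet{AB} for rotationally invariant models with a bounded local cost density. The present model is not of that type, but any such improvement for $\cL(t)$ would pass to manifolds through Theorem~\ref{thm:rate}. We also make no claim that $\nu$ is optimal for $\beta<2$.

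\section{Main proofs}

We use Poisson samples until Section~\ref{sec:final}. Let $n$ be a large real number, put $N=n^{1/d}$, and multiply all lengths on $M$ by $N$. Write
\[
 \rho=N\dist_1,\qquad D=N\dist_p .
\]
Balls $B(z;r)$, volumes, line integrals and costs now refer to $\rho$. Let $\cP$ be a Poisson process of intensity $f$ for the rescaled volume, and let $T(x,y)=L(x,y;\cP)$. Then $\cP$ has $n$ points on average, and $T/D$ is the Poisson version of $Q_n$. We omit the arguments $x,y$ when they are clear.

Constants $c,C>0$ may depend on $M,f,p$ and on fixed parameters such as $\eps$ and $\chi$. They do not depend on $N,x,y$, and dependence on the small parameters $\delta,\eta$ is shown by a subscript. Note that $c\rho\le D\le C\rho$. An \emph{$r$-net} is a maximal $r$-separated set. We use Harris' inequality: two increasing events of a Poisson process are positively correlated, and so are two decreasing events \citep[Theorem~20.4]{LP}.

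\subsection{Local results}

\begin{lemma}\label{lem:basic}
The following hold on $M$ and on $\R^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L$ is non-increasing in $\cA$, and $L(x,y;\cA)\le L(x,z;\cA)+L(z,y;\cA)$ for $z\in\cA$.
\item Moving the endpoints of a path by distances $r$ and $r'$ changes the $p$-th root of its cost by at most $r+r'$. The same is true of $L^{1/p}$.
\item Draw each edge of a path as a minimizing geodesic, and cut the resulting curve at finitely many points. The costs of the pieces add up to at most the cost of the path. If the nodes are distinct, no two pieces share an interior node.
\item If an edge is longer than $C\sigma$ and $\cA$ has a point within $\sigma$ of its midpoint, then inserting that point lowers the cost.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, (b) is Minkowski's inequality, and (c) follows from $s^p+t^p\le(s+t)^p$. For (d), note that $2(\ell/2+\sigma)^p<\ell^p$ when $\ell>\sigma/(2^{-1/p}-2^{-1})$.
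\end{proof}

Erasing loops lowers the cost, so we may assume that nodes are distinct. To \emph{cut a path at scale $r$}, let $z_0$ be its starting point and let $z_i$ be its first point after $z_{i-1}$ at distance $r$ from $z_{i-1}$. The pieces between consecutive points $z_i$ are called \emph{complete}.

The next three lemmas are proved in Section~\ref{sec:poisson}.

\begin{lemma}\label{lem:uniform}
Let $\chi$ be admissible, let $0<\kappa<1$, and put $\sigma=R^\kappa$. The following hold with overwhelming probability in $R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every ball of radius $\sigma$ centered in $B(0;R)$ meets $\cH$.
\item For all $|u|,|v|\le R$ and all matrices $A$ with $\|A-\Id\|\le1/2$,
\[
 \bigl|L(Au,Av;A\cH)-\mu(\det A)^{(p-1)/d}|A(u-v)|\bigr|\le C(\sigma+|u-v|)^\chi .
\]
\item For all $|u|,|v|\le R/10$, the infimum $L(u,v;\cH)$ is attained by a path in $B(0;R)$ whose edges have length at most $C\sigma$.
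\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:BK}
Consider a Poisson process of bounded intensity on $M$ or $\R^d$. For $1\le i\le k$, let $E_i$ be the event that two given points are joined by a path of cost less than $c_i$ whose interior nodes lie in a given open ball $U_i$. The probability that such paths exist for all $i$, with pairwise disjoint sets of interior nodes, is at most $\prod_i\Pr(E_i)$.
\end{lemma}

\begin{lemma}\label{lem:J}
The limit \eqref{eq:J} exists and is finite for every $a>0$. It is unchanged if paths are required to stay in $B(0;2t)$. The function $J$ is non-increasing, convex and continuous, and $J(a)>0$ if and only if $a<\mu$.
\end{lemma}

These lemmas are carried to $M$ by dilated normal coordinates. For every small $\delta>0$ there is $r_\delta>0$ with the following properties, for all $N$ and $z$. On $B(z;r_\delta N)$ the ratios $f/f(z)$ and $w/w(z)$ lie in $[1-\delta,1+\delta]$. There are charts $\varphi_+$ and $\varphi_-$ from this ball onto Euclidean balls centered at $\varphi_\pm(z)=0$ such that
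\begin{equation}\label{eq:charts}
 1-\delta\le\frac{|\varphi_\pm(u)-\varphi_\pm(v)|}{f(z)^{1/d}\rho(u,v)}\le1+\delta .
\end{equation}
Moreover, $\varphi_+(\cP)$ has intensity at least one and $\varphi_-(\cP)$ has intensity at most one. So within the chart we may take $\varphi_+(\cP)\supset\cH$, or $\varphi_-(\cP)\subset\cH$. Up to factors $1+O(\delta)$, a path of cost $aw(z)r$ between points at distance $r$ becomes a path of cost $ar'$ between points at distance $r'=f(z)^{1/d}r$.

Since $\rho\le CN$, these charts are available on balls of radius $10\eta\rho(x,y)$ once $\eta$ is small in terms of $\delta$. In the next two subsections $t=\rho(x,y)$, and we always choose $\eta\le\delta$ this small. All $o(\cdot)$ terms refer to $t\to\infty$ with $\delta,\eta$ fixed, and are uniform in $N,x,y$.

\subsection{The lower tail}

For $0<\alpha<\mu$ write $\cI(\alpha)=NI_-(x,y;\mu-\alpha)$. In the rescaled metric, $\cI(\alpha)$ is the infimum of the \emph{action} $\int_\gamma f^{1/d}J(a)$ under the constraint $\int_\gamma wa\le\alpha D$. By Lemma~\ref{lem:J}, $c_0=\inf_{a>0}(a+J(a))$ is positive.

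\begin{lemma}\label{lem:I}
We have $ctJ(\alpha)\le\cI(\alpha)\le CtJ(\alpha)$, with constants independent of $\alpha$. For $\alpha,\alpha'$ in a compact subinterval of $(0,\mu)$, every feasible pair $(\gamma,a)$ with action at most $\cI(\alpha)+t$ has length at most $Ct$, and $|\cI(\alpha)-\cI(\alpha')|\le Ct|\alpha-\alpha'|$.
\end{lemma}

\begin{proof}
For the upper bound take a $D$-minimizing curve and $a\equiv\alpha$. For the lower bound put $m=\int_\gamma w\ge D$. Jensen's inequality gives $\int_\gamma wJ(a)\ge mJ(\alpha D/m)\ge DJ(\alpha)$. The length bound follows from $a+J(a)\ge c_0$.

By the length bound there is a constant $a_0>0$ with $a_0\int_\gamma w\le\alpha D/2$ for these pairs. Replacing $a$ by $(1-\lambda)a+\lambda a_0$ and using convexity gives $\cI((1-\lambda/2)\alpha)\le\cI(\alpha)+C\lambda t$ for $0\le\lambda\le1$. As $\cI$ is non-increasing, the last claim follows.
\end{proof}

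\begin{proposition}\label{prop:lower}
Fix $0<\alpha<\mu$. Then $-\log\Pr(T<\alpha D)\sim\cI(\alpha)$ as $t\to\infty$. For large $t$, the event $\{T<\alpha D\}$ contains an event of probability at least $e^{-2\cI(\alpha)}$ that depends only on $\cP\cap B(x;Ct)$.
\end{proposition}

\begin{proof}
\emph{Upper bound on the probability.} Fix a large constant $K$, and then a small $\delta<1/K$. Suppose that a path from $x$ to $y$ costs less than $\alpha D$. Cut it at scale $r=\eta t$. Keep all the complete pieces, or the first $\lceil K/\eta\rceil$ of them if there are more, and let $k$ be the number kept.

Move the cut points to nearby points $z_1,\dots,z_k$ of a fixed $1$-net, and put $z_0=x$ and $r_i=\rho(z_{i-1},z_i)\in[r-2,r+2]$. By Lemma~\ref{lem:basic}(b), this changes the cost of each piece by $o(t)$. Let $a_i$ be the least multiple of $\delta$ such that the modified $i$-th piece costs less than $a_iw(z_{i-1})r_i$. By Lemma~\ref{lem:basic}(c),
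\begin{equation}\label{eq:budget}
 \sum_ia_iw(z_{i-1})r_i\le\alpha D+C\delta Kt+o(t),
\end{equation}
with $C$ independent of $K$. The $a_i$ range over a finite set independent of $t$. Hence the number of possible data $(k,(z_i),(a_i))$ is at most polynomial in $t$.

Fix the data. The $i$-th piece lies in $B(z_{i-1};2r)$, and the pieces have disjoint interior nodes. Apply Lemma~\ref{lem:BK}, and estimate each factor by the chart $\varphi_-$ at $z_{i-1}$ and Lemma~\ref{lem:J}. The data occur with probability at most
\[
 \exp\bigl(-(1-\delta)\Sigma+o(t)\bigr),\qquad
 \Sigma=\sum_if(z_{i-1})^{1/d}r_iJ(a_i'),\quad a_i'=(1+C\delta)a_i .
\]

If $k=\lceil K/\eta\rceil$, then $\sum_ir_i(a_i'+J(a_i'))\ge c_0Kt/2$. By \eqref{eq:budget}, $\sum_ir_ia_i'\le Ct$ with $C$ independent of $K$. So $\Sigma\ge\cI(\alpha)$ if $K$ was chosen large enough.

Otherwise $\rho(z_k,y)\le r+1$. Take the broken geodesic through $z_0,\dots,z_k,y$, with $a=a_i'$ on its $i$-th segment and $a=\mu$ on its last segment. Its action is at most $(1+\delta)\Sigma$, and $\int wa\le(\alpha+C\delta)D$ by \eqref{eq:budget}. Thus $(1+\delta)\Sigma\ge\cI(\alpha+C\delta)$.

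Summing over the data and using Lemma~\ref{lem:I}, we obtain $\Pr(T<\alpha D)\le\exp(-\cI(\alpha)+C\delta t)$ for large $t$.

\emph{Lower bound on the probability.} Let $\alpha/2\le\alpha'<\alpha$. Choose $(\gamma,a)$ feasible for $\alpha'$, with action at most $\cI(\alpha')+\delta t$. Since $J(\mu)=0$, we may assume that $a\le\mu$. Divide $\gamma$ into $k\le C/\eta$ arcs of equal length $r\le\eta t$, with endpoints $z_0,\dots,z_k$. Let $a_i$ be the mean of $a$ on the $i$-th arc, rounded up to a multiple of $\delta$.

Let $E_i$ be the event that some path in $B(z_{i-1};3r)$ from $z_{i-1}$ to $z_i$ costs at most $(1+C\delta)a_iw(z_{i-1})r$. The chart $\varphi_+$ and Lemma~\ref{lem:J} give
\[
 \Pr(E_i)\ge\exp\bigl(-(1+\delta)f(z_{i-1})^{1/d}rJ(a_i)-o(t)\bigr).
\]
(If $\rho(z_{i-1},z_i)\le\log t$, the direct edge already realizes $E_i$.) Require all the $E_i$, and also a point of $\cP$ within distance one of each $z_i$. These are increasing events determined by $\cP\cap B(x;Ct)$. By Harris' and Jensen's inequalities, they all occur with probability at least $\exp(-\cI(\alpha')-C\delta t)$ for large $t$.

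When they occur, Lemma~\ref{lem:basic}(a,b) joins the paths and gives $T\le(\alpha'+C\delta)D$. Take $\alpha'=\alpha-2C\delta$ and apply Lemma~\ref{lem:I}. The proposition follows because $\delta$ is arbitrary and $\cI(\alpha)\ge ct$.
\end{proof}

\subsection{The upper tail}

\begin{proposition}\label{prop:upper}
Fix $\eps>0$. As $t\to\infty$,
\[
 -\log\Pr(T>(\mu+\eps)D)\sim V_d\,\Phi(x,y)(\eps D)^{d/p}.
\]
\end{proposition}

\begin{proof}
Put $h=t^{1/p}$ and $\Phi=\Phi(x,y)$, so that the right side has order $h^d$.

\emph{Lower bound on the probability.} Let $s$ attain the minimum in \eqref{eq:Iplus}. Define radii of order at most $h$ by
\[
 r_x^p=s(\eps+3\delta)D,\qquad r_y^p=(1-s)(\eps+3\delta)D .
\]
The balls $B(x;r_x)$ and $B(y;r_y)$ are both empty with probability $\exp(-(1+o(1))V_d\Phi\,((\eps+3\delta)D)^{d/p})$.

Consider also the event that $T(u,v)\ge(\mu-2\delta)D(x,y)$ for all $u$ and $v$ in the closures of the two balls. Its probability tends to one, by Proposition~\ref{prop:lower}, a union bound over a $1$-net and Lemma~\ref{lem:basic}(b). Both events are decreasing. If both occur, cut any path from $x$ to $y$ where its first edge leaves $B(x;r_x)$ and where its last edge enters $B(y;r_y)$. This gives $T\ge r_x^p+r_y^p+(\mu-2\delta)D>(\mu+\eps)D$. Harris' inequality gives the desired bound.

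\emph{Upper bound on the probability.} Put $\ell=t^{(p-1)/(2p(p+1))}$ and $\sigma=\ell^{1/2}$, so that $\ell^p=o(t)$. Fix a constant $K$ so large that the curves of Step~3 lie in $B(x;Kt)$.

\emph{Step 1: two exceptional sets.} Let $\cV$ be the open set of points at distance more than $\sigma$ from $\cP$, and let $Y=\int_{\cV\cap B(x;Kt)}f$. The Voronoi cells of a $\sigma/2$-net have diameter at most $\sigma$ and $f$-masses $m_i\ge c\sigma^d$. Every cell that meets $\cV$ is empty. At most $Ct^d$ cells meet $B(x;Kt)$, so for large $t$,
\begin{equation}\label{eq:Y}
 \E e^{(1-\delta)Y}\le\prod_i\bigl(1+e^{-\delta m_i}\bigr)\le2 .
\end{equation}

Call a point $z$ of a fixed $\ell$-net \emph{good} if $B(z;3\ell)$ avoids $\cV$ and
\[
 L\bigl(v,v';\cP\cap B(z;C_1\ell)\bigr)\le(\mu+C_1\delta)w(z)\ell
\]
for all $v,v'\in B(z;3\ell)$ with $\rho(v,v')\le\ell+2\sigma$. Otherwise call it \emph{bad}. Use the chart $\varphi_+$ and Lemma~\ref{lem:uniform}, with $R$ a large multiple of $\ell$ and $\kappa=1/3$. For a suitable constant $C_1\ge4$, each net point is then good with overwhelming probability in $\ell$.

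There are at most $C(t/\ell)^d$ net points in $B(x;Kt+\ell)$. They split into boundedly many classes, within each of which the events of being bad are independent. Put $m=(t/\ell)^d\ell^{-dp}=t^{d(p+1)/(2p)}$. A union bound over subsets of a class shows that at least $m$ of these points are bad with probability at most
\[
 C\bigl(C\ell^{dp}\max\nolimits_z\Pr(z\text{ is bad})\bigr)^{cm}\le Ce^{-cm}.
\]
This is negligible, since $m/h^d\to\infty$. Let $\cB$ be the union of the closed balls of radius $2\ell$ around these bad points. We now fix a configuration, and an $\eps'\in(0,\eps)$, such that
\begin{equation}\label{eq:config}
 \vol(\cB)\le Ct^d\ell^{-dp},\qquad Y\le(1-\delta)V_d\Phi\,(\eps'D)^{d/p}.
\end{equation}

\emph{Step 2: following a curve.} Let $\gamma$ be a unit-speed curve from $x$ to $y$ in $B(x;Kt)$, and write $|\gamma\cap E|$ for the time it spends in a set $E$. We claim that
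\begin{equation}\label{eq:follow}
 T\le(\mu+C\delta)\int_\gamma w+(1+\delta)\sum_jv_j^p+C_\delta\ell^{p-1}\bigl(|\gamma\cap\cB|+\ell\bigr),
\end{equation}
where the $v_j$ are the lengths of disjoint time intervals spent in $\cV$.

If $\gamma\subset\cV$, use the direct edge. Otherwise let $s_0$ be the first time outside $\cV$. Let $s_{j+1}$ be the first time outside $\cV$ that is at least $s_j+\ell$, as long as there is one. Choose $q_j\in\cP$ within $\sigma$ of $\gamma(s_j)$, and a net point $z$ within $\ell$ of $\gamma(s_j)$.

If $z$ is good, then $s_{j+1}=s_j+\ell$, and $T(q_j,q_{j+1})$ is at most $\mu+C\delta$ times the integral of $w$ over this part of $\gamma$. If $z$ is bad, then $\gamma$ lies in $\cB$ during $[s_j,s_j+\ell]$ and in $\cV$ during $[s_j+\ell,s_{j+1})$. Call the length of the latter interval $v_j$. The direct edge from $q_j$ to $q_{j+1}$ costs at most
\[
 (v_j+\ell+2\sigma)^p\le(1+\delta)v_j^p+C_\delta\ell^p .
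\]
There are at most $|\gamma\cap\cB|/\ell$ such steps. The edges from $x$ to $q_0$ and from the last $q_j$ to $y$ obey the same bound. Lemma~\ref{lem:basic}(a) now gives \eqref{eq:follow}.

\emph{Step 3: a random curve.} Divide a $D$-minimizing curve into $k\le C/\eta$ arcs of length at most $\eta t$, with endpoints $x=z_0,\dots,z_k=y$. Put $r=\eta^2t$. Let $Z_0,\dots,Z_k$ be independent, where $Z_i$ is the image under $\exp_{z_i}$ of a uniform vector in the ball of radius $r$. Let $\gamma$ be the broken geodesic through $x,Z_0,\dots,Z_k,y$. Then
\[
 \int_\gamma w\le(1+C\delta)D+Ckr\le(1+C\delta)D .
\]
Denote its first segment by $\gamma_x$, its last by $\gamma_y$, and the rest by $\gamma_0$. In this step, probability and expectation refer only to the $Z_i$.

The point at a fixed fraction $s$ of the segment from $Z_{i-1}$ to $Z_i$ has density at most $Cr^{-d}$. For $s\ge1/2$, this holds because $u\mapsto\exp_{Z_{i-1}}(s\exp_{Z_{i-1}}^{-1}u)$ is injective with Jacobian bounded below. The case $s\le1/2$ is symmetric. Hence, for Borel sets $E$,
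\begin{equation}\label{eq:bulk}
 \E|\gamma_0\cap E|\le C_\eta t^{1-d}\vol(E).
\end{equation}
The segment $\gamma_x$ has a uniform direction. In $\R^d$, the expected length of $E$ on a uniformly directed ray from the origin is $(dV_d)^{-1}\int_E|u|^{1-d}\,du$. Among sets of given volume this is largest for a centered ball, where it equals the radius. So for small $\eta$,
\begin{equation}\label{eq:ray}
 \E|\gamma_x\cap E|\le(1+\delta)\bigl(\vol(E\cap B(x;r))/V_d\bigr)^{1/d},
\end{equation}
and likewise at $y$.

Define $R_x$ by $V_dR_x^d=\vol(\cV\cap B(x;r))$, and define $R_y$ in the same way. Then
\[
 Y\ge(1-\delta)V_d\bigl(f(x)R_x^d+f(y)R_y^d\bigr)\ge(1-\delta)V_d\Phi\,(R_x^p+R_y^p)^{d/p},
\]
so $R_x^p+R_y^p\le\eps'D$ by \eqref{eq:config}. Let $U_x,U_y,U_0$ be the times that $\gamma_x,\gamma_y,\gamma_0$ spend in $\cV$. By \eqref{eq:ray}, Markov's inequality and independence,
\[
 U_x\le(1+\delta)^2R_x\quad\text{and}\quad U_y\le(1+\delta)^2R_y
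\]
hold together with probability at least $\delta^2/4$. By \eqref{eq:config}, \eqref{eq:bulk} and \eqref{eq:ray},
\[
 \E U_0\le C_\eta t^{1-d}h^d=o(h),\qquad \E\,\ell^{p-1}|\gamma\cap\cB|\le C_\eta t/\ell=o(t).
\]
Some realization of $\gamma$ therefore satisfies both bounds on $U_x$ and $U_y$, as well as $U_0=o(h)$ and $\ell^{p-1}|\gamma\cap\cB|=o(t)$.

For this realization no time interval spent in $\cV$ meets both $\gamma_x$ and $\gamma_y$, because $\gamma_0$ is longer than $U_0$. Thus
\[
 \sum_jv_j^p\le(U_x+U_0)^p+(U_y+U_0)^p\le(1+C\delta)\eps'D+o(t).
\]
By \eqref{eq:follow}, $T\le(\mu+\eps'+C\delta)D$. Choose $\eps'=\eps-C\delta$. Then $T>(\mu+\eps)D$ forces \eqref{eq:config} to fail, and \eqref{eq:Y} gives
\[
 \Pr(T>(\mu+\eps)D)\le2\exp\bigl(-(1-\delta)^2V_d\Phi\,((\eps-C\delta)D)^{d/p}\bigr)+Ce^{-cm}.
\]
As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Convergence rate in Riemannian manifolds}\label{sec:rate}

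In this subsection $f$ is smooth, may depend on $N$, and need not integrate to one. We assume that, in the rescaled metric,
\begin{equation}\label{eq:slow}
 K^{-1}\le f\le K,\qquad|\nabla f|\le K/\Lambda,\qquad|\nabla^2f|\le K/\Lambda^2,\qquad N^{1/K}\le\Lambda\le N .
\end{equation}
Constants depend on $f$ only through $K$.

\begin{proposition}\label{prop:local}
Assume \eqref{eq:slow}, and let $\chi$ be admissible. There are constants $\eta,C>0$ such that for every $\delta>0$, with overwhelming probability in $N$,
\[
 |T(x,y)-\mu D(x,y)|\le C\rho(x,y)^\chi+N^\delta\qquad\text{whenever }\rho(x,y)\le\eta\Lambda .
\]
\end{proposition}

The proof uses two lemmas. Write points of $\R^d$ as $u=(s,v)$ with $v=(v_2,\dots,v_d)$. Let $\cS$ be the linear space of symmetric matrices $S$ such that
\[
 \frac{p-1}d\tr S+S_{11}=0 .
\]
These are the deformations that leave the time constant in direction $e_1$ unchanged to first order.

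\begin{lemma}\label{lem:chart}
There is $r_0>0$ with the following property. Put $R=r_0\Lambda$, and let $0<\rho(x,y)\le\eta\Lambda$ with $\eta$ small. There is a chart $\Psi\colon B(0;2R)\to M$ with $\Psi(0)=x$ and $\Psi(te_1)=y$, where $c\rho\le t\le C\rho$, that carries Lebesgue measure to $f\,d\vol$. The pulled-back metric $G$ is uniformly comparable to the Euclidean one, and for Euclidean unit vectors $\omega$,
\begin{equation}\label{eq:expand}
 |\omega|_{G(u)}^p=W(s)+\langle S(u)\omega,\omega\rangle+O(|v|^2/\Lambda^2),\qquad S(u)=\sum_kv_kS_k(s).
\end{equation}
Here $S_k(s)\in\cS$, $c\le W\le C$, $|W'|+\|S_k\|\le C/\Lambda$ and $\|S_k'\|\le C/\Lambda^2$. Moreover, $D(x,y)=\int_0^tW(s)\,ds$.
\end{lemma}

\begin{proof}
Measure lengths in units of $\Lambda$. The manifold is then a dilation of $(M,g_1)$ by $N/\Lambda\ge1$, so its geometry is uniformly bounded, and $f$ has bounded $C^2$ norm.

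Let $\Gamma$ be a minimizing $g_p$-geodesic from $x=\Gamma(0)$ to $y=\Gamma(t)$, extended in both directions. Parametrize it with speed $a(s)=f(\Gamma(s))^{-1/d}$. Its curvature vector is the normal part of $\nabla\log w$. Hence $a$, $\Gamma'$ and an orthonormal frame $\xi_2,\dots,\xi_d$ that is parallel in the normal bundle all have two bounded derivatives. The map
\[
 \Psi_0(s,v)=\exp_{\Gamma(s)}\Bigl(a(s)\sum_kv_k\xi_k(s)\Bigr)
\]
is a diffeomorphism on a ball of fixed radius. Let $G_0$ be the pulled-back metric and $j=(f\circ\Psi_0)\sqrt{\det G_0}$. Then $G_0(s,0)=a(s)^2\Id$ and $j(s,0)=1$. The first derivatives of $G_0$ and $j$ are bounded, and so are the $v$-derivatives of these. In particular, $\partial_sj=O(|v|)$.

Let $\Theta$ be the map that replaces the coordinate $v_2$ by $\int_0^{v_2}j(s,\lambda,v_3,\dots,v_d)\,d\lambda$. It has Jacobian $j$, and $\Theta(s,v)=(s,v+O(|v|^2))$. Its differential is $\Id+\sum_kv_kM_k(s)+O(|v|^2)$, with $M_k$ and $M_k'$ bounded. So $\Psi=\Psi_0\circ\Theta^{-1}$ carries Lebesgue measure to $f\,d\vol$, and
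\[
 G(s,v)=a(s)^2\Bigl(\Id+2\sum_kv_kH_k(s)\Bigr)+O(|v|^2),
\]
where $H_k$ is symmetric and $H_k,H_k'$ are bounded. This gives \eqref{eq:expand} with $W=a^p$ and $S_k=pa^pH_k$.

Since $f\circ\Psi=(\det G)^{-1/2}$, the $g_p$-length of the vector $e_1$ at $(s,v)$ is
\[
 (\det G)^{\frac{p-1}{2d}}G_{11}^{1/2}=W(s)\Bigl(1+\sum_kv_k\Bigl[\frac{p-1}d\tr H_k+(H_k)_{11}\Bigr]\Bigr)+O(|v|^2).
\]
Taking $v=0$ gives the formula for $D$. The axis is a $g_p$-geodesic, and $G$ is diagonal on it. The Euler--Lagrange equations therefore say that each bracket vanishes, that is, $H_k\in\cS$. Returning to the original units proves the lemma.
\end{proof}

In this chart $\cP$ is the restriction of a Poisson process $\cH$ of intensity one. The next lemma compares the two costs of an arbitrary path.

\begin{lemma}\label{lem:compare}
Suppose that the conclusions of Lemma~\ref{lem:uniform} hold with $R=r_0\Lambda$. Let $\pi$ be a path in $B(0;R)$ from $0$ to $te_1$ through $\cH$, with edges of length at most $C\sigma$. Suppose that its Euclidean cost $F$ lies in $[\sigma^2,C\Lambda]$. Then the cost $F^*$ of its image in $M$ satisfies
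\[
 \bigl|F^*-\mu D-W(0)(F-\mu t)\bigr|\le C\frac F\Lambda\bigl(|F-\mu t|+F^\chi+\sigma\bigr).
\]
\end{lemma}

\begin{proof}
Traverse each edge $e$ at constant speed in time $|e|^p$. This gives a curve $\pi(\tau)=(s(\tau),v(\tau))$, $0\le\tau\le F$, with unit direction $\omega(\tau)$. For a time interval $I$, let $\pi_I=(s_I,v_I)$ be the increment of $\pi$ over $I$.

\emph{Step 1: bounds by the excess cost.} A fraction $\lambda$ of an edge $e$ contributes $\lambda|Ae|^p\ge|A\lambda e|^p$ to $\int_I|A\omega|^p$. This integral is therefore at least the cost of the image under $A$ of the part of $\pi$ over $I$. Lemma~\ref{lem:uniform}(ii) with $A=\Id$ gives $|\pi_I|\le C(|I|+\sigma)$. For $|I|\ge\sigma$ and $\|A-\Id\|\le1/2$ it then gives
\begin{equation}\label{eq:calib}
 \int_I|A\omega|^p\,d\tau\ge\mu(\det A)^{(p-1)/d}|A\pi_I|-C_0|I|^\chi .
\end{equation}
For $|I|\ge\sigma$ define the \emph{excess}
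\[
 \cE_I=|I|-\mu s_I+2C_0|I|^\chi .
\]
By \eqref{eq:calib} with $A=\Id$, we have $\cE_I\ge\mu(|\pi_I|-s_I)+C_0|I|^\chi$. Since $|v_I|^2\le2|\pi_I|(|\pi_I|-s_I)$, it follows that
\begin{equation}\label{eq:excess}
 \bigl||I|-\mu s_I\bigr|\le\cE_I\le C|I|,\qquad|v_I|^2\le C|I|\cE_I .
\end{equation}

Next let $S\in\cS$ have norm one, and take $A=\Id+\lambda S$ with $|\lambda|\le1/2$. Then $|A\omega|^p\le1+p\lambda\langle S\omega,\omega\rangle+C\lambda^2$. Also $|A\pi_I|\ge\langle A\pi_I,e_1\rangle$, so the definition of $\cS$ gives
\[
 (\det A)^{(p-1)/d}|A\pi_I|\ge s_I-C|\lambda||v_I|-C\lambda^2|I| .
\]
Substituting in \eqref{eq:calib}, we find $-p\lambda\int_I\langle S\omega,\omega\rangle\le\cE_I+C|\lambda||v_I|+C\lambda^2|I|$. Choose $\lambda=\pm c\sqrt{\cE_I/|I|}$ and use \eqref{eq:excess}. For every $S\in\cS$ this yields
\begin{equation}\label{eq:stress}
 \Bigl|\int_I\langle S\omega,\omega\rangle\,d\tau\Bigr|\le C\|S\|\sqrt{|I|\cE_I}.
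\end{equation}

\emph{Step 2: summing the excess.} Put $\cE=\cE_{[0,F]}\ge C_0F^\chi$. Let $\mathcal D$ be the family of dyadic subintervals of $[0,F]$ of length at least $\sigma$. The excesses of those of length $h$ add up to at most $\cE+2C_0Fh^{\chi-1}$. Summing over dyadic $h$ gives
\begin{equation}\label{eq:dyadic}
 \sum_{I\in\mathcal D}|I|\cE_I\le2F\cE+CF^{1+\chi}\le CF\cE .
\end{equation}
For $\sigma\le\tau\le F-\sigma$ we have $\cE_{[0,\tau]}\le\cE_{[0,\tau]}+\cE_{[\tau,F]}\le3\cE$. For the remaining $\tau$ we have $|v(\tau)|\le C\sigma\le C\sqrt F$. So by \eqref{eq:excess}, $v_*=\max_\tau|v(\tau)|$ satisfies $v_*^2\le CF\cE$.

\emph{Step 3: telescoping.} For $I=[\tau_0,\tau_1]$ define
\begin{align*}
 \Omega_I&=\int_I\bigl(W(s(\tau))+\langle S(\pi(\tau))\omega,\omega\rangle\bigr)\,d\tau-\mu\int_{s(\tau_0)}^{s(\tau_1)}W(s)\,ds,\\
 \Xi_I&=W(s(\tau_0))\bigl(|I|-\mu s_I\bigr)+\int_I\langle S(\pi(\tau_0))\omega,\omega\rangle\,d\tau .
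\end{align*}
Thus $\Omega$ is additive, and $\Xi_I$ is $\Omega_I$ with its coefficients frozen at $\tau_0$. As $v(0)=0$, we have $\Xi_{[0,F]}=W(0)(F-\mu t)$.

The minimizing geodesic between the ends of an edge stays within $C\sigma$ of that edge. On this neighborhood $G$ varies by $O(\sigma/\Lambda+v_*^2/\Lambda^2)$, by \eqref{eq:expand}. Hence
\begin{equation}\label{eq:truecost}
 \bigl|F^*-\mu D-\Omega_{[0,F]}\bigr|\le CF\bigl(\sigma/\Lambda+v_*^2/\Lambda^2\bigr)\le CF(\sigma+\cE)/\Lambda .
\end{equation}

Both $W$ and $S$ are $C/\Lambda$-Lipschitz. So each shortest interval $I\in\mathcal D$ has $|\Omega_I-\Xi_I|\le C\sigma^2/\Lambda$, and these errors add up to at most $CF\sigma/\Lambda$. Any other $I\in\mathcal D$ has a left half $I'$ and a right half $I''$ in $\mathcal D$. Across $I'$, the value of $W$ changes by at most $C|I|/\Lambda$. The matrix $S$ changes by an element of $\cS$ of norm at most $C(|v_{I'}|/\Lambda+v_*|I|/\Lambda^2)$. By \eqref{eq:excess} and \eqref{eq:stress},
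\begin{align*}
 |\Xi_{I'}+\Xi_{I''}-\Xi_I|
 &\le\frac C\Lambda\Bigl(|I|\cE_{I''}+\Bigl(|v_{I'}|+\frac{v_*|I|}\Lambda\Bigr)\sqrt{|I''|\cE_{I''}}\Bigr)\\
 &\le\frac C\Lambda\Bigl(|I'|\cE_{I'}+|I''|\cE_{I''}+\frac{v_*^2|I|^2}{\Lambda^2}\Bigr).
\end{align*}
Sum over $I$, using \eqref{eq:dyadic}, $\sum_{I\in\mathcal D}|I|^2\le2F^2$ and $F\le C\Lambda$. The result is
\[
 |\Omega_{[0,F]}-\Xi_{[0,F]}|\le CF(\sigma+\cE)/\Lambda .
\]
Together with \eqref{eq:truecost}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Put $\sigma=R^\kappa$, with $\kappa$ so small that $\sigma^{3p}\le N^{\delta/2}$. If $\rho\le\sigma^3$, both $T$ and $\mu D$ are at most $C\sigma^{3p}$. So fix a pair with $\sigma^3\le\rho\le\eta\Lambda$, and take the chart of Lemma~\ref{lem:chart}. With overwhelming probability, the conclusions of Lemma~\ref{lem:uniform} hold in this chart, and every ball of radius $\sigma$ in $M$ meets $\cP$.

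The Euclidean shortest path from $0$ to $te_1$ satisfies the hypotheses of Lemma~\ref{lem:compare}, and has $|F-\mu t|\le Ct^\chi$. Hence $T\le\mu D+C(t^\chi+\sigma)$.

For the lower bound we may assume that $T\le\mu D$. The shortest path in $M$ has edges of length at most $C\sigma$, by Lemma~\ref{lem:basic}(d). Any initial part of it that lies in $\Psi(B(0;R))$ has Euclidean cost at most $Ct$. By Lemma~\ref{lem:uniform}(ii), that part lies in $\Psi(B(0;Ct))$. For small $\eta$ the path therefore never leaves $\Psi(B(0;R/2))$, and its Euclidean cost satisfies $\mu t-Ct^\chi\le F\le Ct$. Decrease $\eta$ until the factor $CF/\Lambda$ in Lemma~\ref{lem:compare} is at most $W(0)/2$. Then
\[
 T-\mu D\ge W(0)(F-\mu t)-\tfrac12W(0)|F-\mu t|-C(t^\chi+\sigma)\ge-C(t^\chi+\sigma).
\]

The probability bounds are uniform in the pair. Take a union bound over an $N^{-p}$-net of the set of pairs. Since $T\le CN^p$, Lemma~\ref{lem:basic}(b) extends the estimate to all pairs with an additional error $O(1)$.
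\end{proof}

\subsection{De-Poissonization and proofs of the theorems}\label{sec:final}

Let $0<\kappa<1/2$ and $n_\pm=n\pm n^{1-\kappa}$. Realize Poisson samples $\cP_\pm$ of mean sizes $n_\pm$ as initial segments of the sequence that defines $\cX_n$. By the Chernoff bound, $\cP_-\subset\cX_n\subset\cP_+$ outside an event of probability $2\exp(-cn^{1-2\kappa})$. Let $Q^\pm$ be the ratio $T/D$ for the parameter $n_\pm$. When these inclusions hold, all pairs satisfy
\begin{equation}\label{eq:depois}
 (1-Cn^{-\kappa})Q^+\le Q_n\le(1+Cn^{-\kappa})Q^- .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} are the Poisson versions of the two statements. By \eqref{eq:Iplus} and Lemma~\ref{lem:I},
\begin{equation}\label{eq:cont}
 I_\pm(x,y;\eps')/I_\pm(x,y;\eps)\to1\quad\text{as }\eps'\to\eps,\text{ uniformly in }x\ne y,
\end{equation}
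where $\eps<\mu$ in the case of $I_-$. Choose $\kappa$ with $1-2\kappa>\max(1/p,1/d)$. The probability that \eqref{eq:depois} fails is then negligible for both tails, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}]
Put $t_n=Nb_n$. Condition \eqref{eq:threshold} says that $t_n^{\min(1,d/p)}/\log n\to\infty$.

(i) The lower bound on the probability is Theorem~\ref{thm:pair} for a pair that nearly attains the infimum. For the upper bound, take a $1$-net of the set $\{(x,y):\rho(x,y)\ge t_n\}$. It has at most $Cn^2$ elements. By Lemma~\ref{lem:basic}(b), a deviation by more than $\eps$ at any pair forces a deviation of the same sign by more than $\eps-o(1)$ at a pair of the net. Apply Theorem~\ref{thm:pair}, \eqref{eq:cont} and a union bound to each tail. The lower tail is empty if $\eps\ge\mu$. Since
\[
 n^{1/p}I_+\ge ct_n^{d/p}\quad\text{and}\quad n^{1/d}I_-\ge ct_n,
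\]
the factor $Cn^2$ is negligible. This proves the asymptotic formula. The probabilities are summable, so the Borel--Cantelli lemma gives almost sure convergence. The corollary follows, with $0<\theta_-<\infty$ by Lemma~\ref{lem:I}.

(ii) Along a subsequence, $t_n\le K(\log n)^{\max(1,p/d)}$ for some $K$. Since $\Delta_n(b)$ is non-increasing in $b$, we may assume equality. By \eqref{eq:depois} it suffices to treat Poisson samples. For large $n$, the rescaled manifold contains $\lceil n^{1/2}\rceil$ disjoint balls whose radius is any prescribed power of $\log n$.

Suppose that $p\le d$, so that $t_n=K\log n$. Since $J(\alpha)\to0$ as $\alpha\uparrow\mu$, Lemma~\ref{lem:I} provides $\alpha<\mu$ with $2\cI(\alpha)\le\frac14\log n$ for all pairs at distance $t_n$. In each of the disjoint balls, Proposition~\ref{prop:lower} gives an event of probability at least $n^{-1/4}$ on which such a pair has $T<\alpha D$. These events are independent, so one of them occurs with probability tending to one.

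Suppose that $p>d$, and let $r=c(\log n)^{1/d}$. For small $c$, each ball of radius $r$ is empty with probability at least $n^{-1/4}$. So with probability tending to one, some $B(x;r)$ is empty. Fix $\delta>0$. Since $t_n/\log n\to\infty$, the union bound for the lower tail in part (i) still applies. With probability tending to one, $T\ge(\mu-\delta)D$ for all pairs at distance at least $t_n/2$. Take $y$ with $\rho(x,y)=t_n$, and cut the shortest path where it leaves $B(x;r)$. This gives
\[
 T(x,y)\ge r^p+(\mu-\delta)(D(x,y)-Cr).
\]
Here $r^p=c^pt_n/K$ and $r=o(t_n)$. For small $\delta$, the ratio $T/D$ exceeds $\mu$ by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We may assume that $\delta$ is small. Use \eqref{eq:depois} with $\kappa=1/2-\delta/2$. Its effect on $n^{(p-1)/d}L$ is of order $n^{\delta/2-1/2}$, which is $o(n^{\delta-1/d})$ because $d\ge2$. So it suffices to show that, with overwhelming probability, all pairs satisfy
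\begin{equation}\label{eq:goal}
 |T-\mu D|\le C(N^{-\nu}\rho+\rho^\chi)+N^\delta .
\end{equation}

Put $r=N^{-\nu/\beta}$ and $\Lambda=Nr^{1-\beta/2}$. The definition of $\nu$ gives $\Lambda^{\chi-1}=N^{-\nu}$. Mollify $f$ at scale $r$ in the original metric, using a partition of unity and an even kernel. This gives a smooth $f_r$ with
\[
 |f_r-f|\le Cr^\beta,\qquad|\nabla^kf_r|\le Cr^{\min(0,\beta-k)}\le C(N/\Lambda)^k\quad(k=1,2).
\]
The intensities $(1\pm CN^{-\nu})f_r$ satisfy \eqref{eq:slow} after rescaling, and $f$ lies between them. Their weighted distances are $(1+O(N^{-\nu}))D$. By monotonicity it is enough to prove \eqref{eq:goal} for each of these two intensities.

Proposition~\ref{prop:local} covers the pairs with $\rho\le\eta\Lambda$. Let $\rho>\eta\Lambda$, and take $\delta$ so small that $N^\delta\le\Lambda^\chi$. Divide a $D$-minimizing curve into $O(\rho/\Lambda)$ arcs of length at most $\eta\Lambda/2$. With overwhelming probability every ball of radius $\Lambda^\chi$ meets $\cP$, so we may move the interior division points to points of $\cP$ within that distance. Proposition~\ref{prop:local} and Lemma~\ref{lem:basic}(a) give $T\le\mu D+C\rho\Lambda^{\chi-1}$.

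Conversely, cut the shortest path at scale $\eta\Lambda$. By Proposition~\ref{prop:local}, each complete piece costs at least $c\Lambda$. Since $T\le C\rho$, there are $O(\rho/\Lambda)$ pieces. Apply Proposition~\ref{prop:local} to each of them. Lemma~\ref{lem:basic}(c) and the triangle inequality for $D$ give $T\ge\mu D-C\rho\Lambda^{\chi-1}$. This proves \eqref{eq:goal}.
\end{proof}

\section{Estimates for Poisson point processes}\label{sec:poisson}

It remains to prove Lemmas~\ref{lem:uniform}, \ref{lem:BK} and~\ref{lem:J}.

\subsection{Uniform shape estimate}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Part (i) is a union bound over a $\sigma/2$-net.

Part (ii) is trivial if $|u-v|\le\sigma^{\chi/p}$, since $L(Au,Av;A\cH)\le C|u-v|^p$. The process $A\cH$ has intensity $\lambda=1/\det A$. Hence $L(Au,Av;A\cH)$ has the law of $\lambda^{-p/d}\cL(\lambda^{1/d}|A(u-v)|)$. By admissibility, (ii) holds with overwhelming probability in $R$ for each fixed $(A,u,v)$, uniformly in the triple. It therefore holds simultaneously on an $R^{-p}$-net of triples.

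All these lengths are at most $CR^p$. Moving $u$ and $v$ by $R^{-p}$ changes them by $O(1)$, by Lemma~\ref{lem:basic}(b). Moving $A$ by $R^{-p}$ multiplies the cost of every path by $1+O(R^{-p})$, which also changes them by $O(1)$. This proves (ii).

For (iii), cut a path from $u$ to $v$ at its first exit from $B(0;R)$, if there is one. By (ii), such a path costs at least $(0.9\mu-o(1))R$, whereas $L(u,v;\cH)\le(0.2\mu+o(1))R$. So the infimum is attained inside $B(0;R)$. The bound on the edges follows from (i) and Lemma~\ref{lem:basic}(d).
\end{proof}

\subsection{Disjoint paths}

\begin{proof}[Proof of Lemma~\ref{lem:BK}]
Partition $\bigcup_iU_i$ into finitely many cells of diameter at most $1/m$. Let $E_i^m$ be the following event: there is a sequence of occupied cells in $U_i$ such that every choice of one point from each cell gives a path between the prescribed endpoints of cost less than $c_i$. Then $E_i^m\subset E_i$, and $E_i^m$ is an increasing function of the independent occupation variables.

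If the disjoint paths exist, then $E_1^m,\dots,E_k^m$ occur on disjoint sets of cells for all large $m$. By the inequality of \citet{BK}, the probability that increasing events occur disjointly under a product Bernoulli measure is at most the product of their probabilities. Fatou's lemma completes the proof.
\end{proof}

\subsection{The Euclidean rate function}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
Let $q(t,a)=\Pr(\cL(t)<at)$, and let $\hat q(t,a)$ be the same probability for paths confined to $B(0;2t)$. For now define
\[
 J(a)=\liminf_{t\to\infty}-t^{-1}\log q(t,a),\qquad\hat J(a)=\limsup_{t\to\infty}-t^{-1}\log\hat q(t,a).
\]
Both functions are non-increasing, and $J\le\hat J$. Place balls of radius $r/2$ at spacing $r$ along the segment from $0$ to $te_1$. With probability at least $e^{-C_rt}$ they are all occupied, and then some confined path costs at most $(t/r+1)(2r)^p$. Taking $r$ small shows that $\hat J$ is finite.

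\emph{Existence and convexity.} Fix $a_1,a_2,\delta>0$ and $\lambda\in[0,1]$. For $i=1,2$ choose a large $s_i$ such that
\begin{gather*}
 q(s_i,a_i)>e^{-s_i(J(a_i)+\delta)},\qquad 1-e^{-V_d}\ge e^{-\delta s_i},\\
 \bigl((a_is_i)^{1/p}+2\bigr)^p\le(a_i+\delta)s_i .
\end{gather*}
The first inequality remains true when paths are confined to a sufficiently large fixed ball. Along the segment from $0$ to $te_1$, place $\lfloor\lambda t/s_1\rfloor$ blocks of length $s_1$ and then $\lfloor(1-\lambda)t/s_2\rfloor$ blocks of length $s_2$. Require a confined path of cost less than $a_is_i$ across each block of type $i$, and a point of $\cH$ within distance one of each block endpoint. Join these paths by Lemma~\ref{lem:basic}(a,b), and finish with one edge of bounded length. Harris' inequality gives
\[
 \hat J\bigl(\lambda a_1+(1-\lambda)a_2+2\delta\bigr)\le\lambda J(a_1)+(1-\lambda)J(a_2)+2\delta .
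\]
Since $J\le\hat J$, the right limit $a\mapsto J(a+)$ is convex. It is finite, and hence continuous on $(0,\infty)$. By monotonicity it equals $J$. Taking $a_1=a_2=a-2\delta$ and letting $\delta\to0$ now gives $\hat J(a)\le J(a)$. So both limits exist and equal $J$. The law of large numbers gives $J(a)=0$ for $a>\mu$, and continuity gives $J(\mu)=0$.

\emph{Positivity.} Let $a<a'<\mu$, and let $s$ be large. Cut a path from $0$ to $te_1$ of cost less than $at$ at scale $s$. It has at least $k=\lfloor t/s\rfloor$ complete pieces. For large $t$, at least $\lambda k$ of the first $k$ pieces cost at most $(a+a')s/2$, where $\lambda>0$ depends only on $a$ and $a'$.

Move the cut points to a $1$-net containing $0$. By Lemma~\ref{lem:basic}(b), each of these cheap pieces then costs less than $a'$ times the distance between its endpoints. There are at most $(Cs^d)^k$ choices for the moved points, and at most $2^k$ choices for the set of cheap pieces. Lemma~\ref{lem:BK} gives
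\[
 q(t,a)\le\Bigl(Cs^d\sup_{|s'-s|\le2}q(s',a')^\lambda\Bigr)^k .
\]
Since an admissible exponent exists, $q(s',a')$ decays faster than every power of $s'$. For large fixed $s$ the right side is at most $e^{-k}$, and so $J(a)\ge1/s$.
\end{proof}

\section*{Appendix}

We check that every $\chi\in(1/2,1)$ is admissible. Let $\widetilde\cL(t)$ be the shortest path length between the points of $\cH$ nearest to $0$ and to $te_1$. Put $\kappa_1=\min(1,d/p)$ and $\kappa_2=1/(4p+3)$. By \citet[Theorem~2.2]{HN01}, for each $0<\delta<\kappa_2$ there are $c,C>0$ such that
\[
 \Pr\bigl(|\widetilde\cL(t)-\mu t|\ge\lambda\bigr)\le C\exp\bigl(-c(\lambda/\sqrt t)^{\kappa_1}\bigr)
 \qquad\text{for }t^{1/2+\delta}\le\lambda\le t^{1/2+\kappa_2-\delta}.
\]
Thus $|\widetilde\cL(t)-\mu t|\le t^{1/2+\delta}$ with overwhelming probability, for every small $\delta>0$.

Let $\sigma=t^{1/(2p)}$. With overwhelming probability, every ball of radius $\sigma$ centered in $B(0;3t)$ meets $\cH$. On this event $\cL(t)\le\widetilde\cL(t)+2\sigma^p$. Conversely, take a path from $0$ to $te_1$ of cost at most $t^p$. Its edges have length at most $t$. By repeated use of Lemma~\ref{lem:basic}(d), we can shorten its first and last edges to at most $C\sigma$ without raising its cost. Moving its endpoints to the nearest points of $\cH$ then adds at most $C\sigma^p$. Hence $|\cL(t)-\widetilde\cL(t)|\le C\sqrt t$ with overwhelming probability, and the claim follows.

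\end{document}
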